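\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Generalized twistor spaces for quaternionic K\"ahler and biquaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a Riemannian $4n$-manifold with a closed three-form and two almost quaternion-Hermitian structures. The fibre product $\X$ of the two twistor spaces is an $S^2\times S^2$-bundle whose points are generalized complex structures on the tangent spaces of $M$. For hyperk\"ahler $M$, Glover and Sawon assembled these into a generalized complex structure on $\X$. We determine exactly when such a structure exists: the conditions are of first order for $n\geq 3$, and involve curvature for $n\leq 2$. In particular, every quaternionic K\"ahler manifold has an integrable generalized twistor space. Its fibres carry a holomorphic Poisson structure proportional to the scalar curvature.
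\end{abstract}

\section{Introduction}

The twistor space of an oriented Riemannian four-manifold is a bundle of two-spheres with a tautological almost complex structure, which Atiyah, Hitchin, and Singer~\cite{ahs} showed to be integrable precisely when one half of the Weyl tensor vanishes. In higher dimensions, Salamon~\cite{sal82,sal86} proved integrability for quaternionic K\"ahler manifolds, and more generally for quaternionic manifolds. Here no curvature hypothesis is needed, because the Bianchi identity supplies it.

Glover and Sawon~\cite{gs} found an analogue for the generalized complex structures of Hitchin~\cite{hit03} and Gualtieri~\cite{gua11}. A hyperk\"ahler manifold $M$ carries an $S^2\times S^2$-family of these, and their main theorem is that the family defines a generalized complex structure on $M\times S^2\times S^2$. The direct extension to quaternionic K\"ahler manifolds fails. Deschamps~\cite{des12} showed that already in dimension four the corresponding structure on the fibre square of the twistor space is integrable only for Ricci-flat metrics.

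In this paper we solve the existence problem without prescribing a formula for the structure. Let $(M,g)$ be a Riemannian $4n$-manifold with a closed three-form $H$, and let $Q_+$ and $Q_-$ be almost quaternion-Hermitian structures with twistor spaces $Z_{\pm}$. Each point of $\X=Z_+\times_MZ_-$ is a generalized complex structure on a tangent space of $M$. We call a generalized almost complex structure on $\X$ a {\em lift\/} if at each point it pushes forward to the structure which that point represents. A lift is {\em adapted\/} if its $+i$-eigenbundle contains the $(0,1)$-vectors of the fibres.

Our main result (Theorems~\ref{general} and~\ref{main}) is the following. For $n\geq 3$, an integrable lift exists if and only if
\begin{itemize}
\item the metric connections $\nabla^{\pm}$ with torsion $\pm H$ preserve $Q_{\pm}$, and
\item for every $I\in Z_{\pm}$, the $(3,0)$-part of $H$ is divisible by the complex symplectic form of $I$.
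\end{itemize}
For $n=2$ one must add the vanishing of two explicit parallel tensors, and we show that this cannot be omitted. In both cases exactly one integrable lift is then adapted. For $n=1$ the integrable adapted lifts correspond to the solutions of an explicit system of finite type; we do not treat non-adapted lifts in this dimension.

It follows that the theorem of Glover and Sawon extends to all quaternionic K\"ahler manifolds, including self-dual Einstein four-manifolds (Theorem~\ref{qk}). The missing ingredient was a Poisson structure along the fibres. For non-zero scalar curvature the result is of symplectic type away from the diagonal $Z\subset Z\times_MZ$, and of complex type along it. We also obtain compact examples whose ordinary twistor spaces are not integrable.

Earlier extensions of the hyperk\"ahler construction keep its block form, with respect to a product decomposition or a connection. This applies to the work of Bredthauer~\cite{bre} on generalized hyperk\"ahler manifolds, of Deschamps~\cite{des12} and Davidov~\cite{dav} on Riemannian manifolds, and of Ren, Tang, and Wu~\cite{rtw} on generalized Clifford manifolds. The quaternionic K\"ahler case was also taken up in Glover's thesis~\cite{glo}. We make a closer comparison in Section~4.4.

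Section~2 contains the facts we need about the Courant bracket, and Section~3 those about ordinary twistor spaces. In Section~4 we compute the Nijenhuis tensor of a lift and prove the main theorems. We then give examples and describe some properties of $\X$.

\vspace*{3mm}
Conventions: $M$ is connected. Our inner product on $T\oplus T^*$ is twice that of~\cite{gs}. Curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\omega_I=g(I\cdot,\cdot)$. Elements of $T\oplus T^*$ differentiate functions, and are inserted into forms, through their vector parts.

\section{Generalized complex geometry}

Fix a closed real three-form $H$ on $M$. The bundle $E=T\oplus T^*$ has the inner product $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$ and the bracket
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal{L}_X\eta-\iota_Yd\xi+H(X,Y,\cdot).$$
These satisfy the Leibniz rule $[s,[t,u]]=[[s,t],u]+[t,[s,u]]$, together with
$$[s,t]+[t,s]=d\la s,t\ra,\qquad s\la t,u\ra=\la[s,t],u\ra+\la t,[s,u]\ra.$$
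On an isotropic subbundle of $E\otimes\C$, the expression $N(s_1,s_2,s_3)=\la[s_1,s_2],s_3\ra$ is a skew-symmetric tensor, the Nijenhuis tensor.

\begin{dfn}
A generalized almost complex structure is a maximal isotropic subbundle $L\subset E\otimes\C$ with $L\cap\bar{L}=0$. It is integrable if $N=0$ on $L$.
\end{dfn}

We refer to~\cite{gua11} for pure spinors, type, and $B$-field transforms. The next identity will play the part of the Bianchi identity.

\begin{lem}
\label{bianchi}
Let $s_1,\ldots,s_4$ be sections of an isotropic subbundle, and write $N_{jkl}=N(s_j,s_k,s_l)$. Then
\begin{multline*}
s_1N_{234}-s_2N_{134}+s_3N_{124}-s_4N_{123}\\
=\la[s_1,s_2],[s_3,s_4]\ra-\la[s_1,s_3],[s_2,s_4]\ra+\la[s_1,s_4],[s_2,s_3]\ra.
\end{multline*}
\end{lem}

\begin{prf}
The Leibniz rule can be written as
$$[s_1,[s_2,s_3]]-[s_2,[s_1,s_3]]+[s_3,[s_1,s_2]]=dN_{123}.$$
Pair this with $s_4$, and move each outer bracket across the inner product.
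\end{prf}

A Riemannian metric $g$ gives an orthogonal splitting $E=C_+\oplus C_-$, where $C_{\pm}=\{X\pm gX\}\cong T$. Define connections by
$$g(\nabla^{\pm}_XY,Z)=g(\nabla^g_XY,Z)\pm\tfrac{1}{2}H(X,Y,Z),$$
and let $D=\nabla^+\oplus\nabla^-$ on $C_+\oplus C_-$. Writing $s^{\pm}$ for the components of $s$, we have
\begin{multline}
\label{bismut}
\la[s_1,s_2],s_3\ra=\la D_{s_1}s_2,s_3\ra-\la D_{s_2}s_1,s_3\ra+\la D_{s_3}s_1,s_2\ra\\
-2H(s_1^+,s_2^+,s_3^+)-2H(s_1^-,s_2^-,s_3^-).
\end{multline}
Indeed, the same formula holds for $\nabla^g$ with the last line replaced by $+H(s_1,s_2,s_3)$. For $s_j$ lying in $C_+$ or $C_-$, passing from $\nabla^g$ to $D$ adds $H(s_1,s_2,s_3)$ to the first line once for each pair of arguments in the same summand.

Finally, let $\pi:\X\rightarrow M$ be a fibre bundle with complexified vertical bundle $V$. We always twist the bracket on $\X$ by $\pi^*H$. Inside $(T\X\oplus T^*\X)\otimes\C$ we have $V^{\perp}/V=\pi^*E\otimes\C$, and the {\em push-forward\/} $\pi_*L$ is the image of $L\cap V^{\perp}$ in this quotient.

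\section{Twistor spaces for quaternionic K\"ahler manifolds}

Let $C\rightarrow M$ be a real vector bundle of rank $4n$ with a non-degenerate inner product. An {\em almost quaternionic structure\/} on $C$ is a subbundle $Q\subset\mathfrak{so}(C)$ that is locally spanned by complex structures $I$, $J$, and $K=IJ=-JI$. Its twistor space $Z$ is the bundle of complex structures in $Q$. As in~\cite{gs}, we use the fibre coordinate $\alpha$ given by
$$I_{\alpha}=\frac{(1-|\alpha|^2)I+2(\mathrm{Re}\,\alpha)J+2(\mathrm{Im}\,\alpha)K}{1+|\alpha|^2}.$$

The $-i$-eigenspaces of the $I_{\alpha}$ form an isotropic bundle $\ell$ over $Z$. Let $u_1,\ldots,u_{2n}$ be a frame of the $-i$-eigenbundle of $I$. Then $Ku_a=iJu_a$, and
$$e_a=u_a+\alpha Ku_a$$
is a frame of $\ell$. Thus $\ell\cong\mathcal{O}(-1)^{\oplus 2n}$ on each fibre. The formula
$$\epsilon(e_a,e_b)=\epsilon_{ab}=\la\partial_{\alpha}e_a,e_b\ra=\la Ku_a,u_b\ra$$
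defines a symplectic form on $\ell$ whose coefficients do not depend on $\alpha$. Recall that wedging with $\epsilon$ is injective on $\Lambda^k\ell^*$ for $k<n$. Direct calculation gives
\begin{equation}
\label{pairings}
\begin{aligned}
\la e_a(\alpha),e_b(\beta)\ra&=(\alpha-\beta)\epsilon_{ab}, &
\la Ie_a(\alpha),e_b(\beta)\ra&=i(\alpha+\beta)\epsilon_{ab},\\
\la Je_a(\alpha),e_b(\beta)\ra&=-i(1-\alpha\beta)\epsilon_{ab}, &
\la Ke_a(\alpha),e_b(\beta)\ra&=(1+\alpha\beta)\epsilon_{ab}.
\end{aligned}
\end{equation}

\begin{lem}
\label{connection}
A metric connection $\nabla$ on $C$ preserves $Q$ if and only if, for each fixed $\alpha$, we have $\la\nabla e_a,e_b\ra=A\epsilon_{ab}$ for some complex one-form $A=A(\alpha)$ on $M$. In this case $\vartheta=d\alpha+A$ annihilates the horizontal distribution of $Z$.
\end{lem}

\begin{prf}
Let $\delta$ denote the covariant derivative along a real tangent vector of $Z$. Differentiating $I_{\alpha}e_a=-ie_a$ gives
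$$\la(\delta I_{\alpha})e_a,e_b\ra=-2i\la\delta e_a,e_b\ra.$$
A real skew endomorphism that anticommutes with $I_{\alpha}$ is determined by the two-form it induces on $\ell$. Taking $\delta$ vertical shows that it lies in $Q$ exactly when this two-form is a multiple of $\epsilon$. This proves the first claim. For the second, note that $\la\delta e_a,e_b\ra=\vartheta(\delta)\epsilon_{ab}$.
\end{prf}

If $\nabla$ preserves $Q$, we define a two-form $F=F(\alpha)$ on $M$ by $\la R^{\nabla}e_a,e_b\ra=F\epsilon_{ab}$. By radial parallel transport, any choice of $I,J,K,u_a$ at a point $m$ extends to one whose covariant derivatives vanish at $m$. We call such frames {\em normal at $m$\/}. For these, $A=0$ and $dA=F$ at $m$, for all $\alpha$.

\begin{dfn}
Let $Q$ be an almost quaternionic structure on $(T,g)$, where $g$ is Riemannian. For $n\geq 2$, we call $(g,Q)$ quaternionic K\"ahler if $\nabla^g$ preserves $Q$. For $n=1$, we require that $g$ is Einstein and that its Weyl tensor vanishes on $Q$.
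\end{dfn}

For such a manifold the scalar curvature is a constant $4n(n+2)\nu$, and the component of $R(X,Y)$ in $Q$ is
$$-\frac{\nu}{2}\left(\omega_I(X,Y)I+\omega_J(X,Y)J+\omega_K(X,Y)K\right);$$
see~\cite{sal82} or~\cite[Chapter~14]{bes}. The remaining component commutes with $Q$. Put $\sigma=\omega_J+i\omega_K$, and let $\sigma_{\alpha}=\sigma-2\alpha\omega_I-\alpha^2\bar{\sigma}$, which is a $(2,0)$-form for $I_{\alpha}$. Then~(\ref{pairings}) gives
\begin{equation}
\label{qkcurv}
F=\frac{i\nu}{2}\sigma_{\alpha},\qquad F(e_a(\beta),e_b(\beta))=-\nu(\alpha-\beta)^2g(Ku_a,u_b).
\end{equation}

\section{Generalized twistor spaces}

The first part of our argument does not need a positive definite metric, so we begin in greater generality.

\begin{dfn}
A biquaternionic structure on $(M,H)$ is an orthogonal splitting $E=C_+\oplus C_-$, with summands of ranks $4n_{\pm}>0$, together with almost quaternionic structures $Q_{\pm}$ on $C_{\pm}$. We write $\pi:\X=Z_+\times_MZ_-\rightarrow M$ for the fibre product of the twistor spaces, and $\ell=\ell_+\oplus\ell_-$.
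\end{dfn}

\subsection{Lifts of the tautological family}

The bundle $\ell\subset\pi^*E\otimes\C$ is maximal isotropic and transverse to its conjugate. The fibres of $\pi$ are complex manifolds, so $V=V^{1,0}\oplus V^{0,1}$, and $V^{1,0}=V_+^{1,0}\oplus V_-^{1,0}$.

\begin{dfn}
A lift is a generalized almost complex structure $L$ on $\X$ with $\pi_*L=\ell$. It is adapted if $V^{0,1}\subset L$.
\end{dfn}

Local frames as in Section~3 give charts $U\times\C^2$ covering $\X$, with fibre coordinates $(\alpha,\beta)$. We write $e_a,e_b,\ldots$ for the frame of $\ell_+$, and $e_p,e_q$ for that of $\ell_-$. Members of either frame are denoted $e_j,e_k,e_l$. The forms $\epsilon_{\pm}$ are extended by zero to $\ell$. The vectors $\partial_{\alpha}e_a$ and $\partial_{\beta}e_p$ span an isotropic complement to $\ell$. For $\lambda\in\ell^*$, let $\lambda^{\sharp}$ be the element of this complement with $\la\lambda^{\sharp},e\ra=\lambda(e)$ for all $e\in\ell$.

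\begin{lem}
\label{normalform}
In a chart, adapted lifts correspond bijectively to triples $(\lambda_+,\lambda_-,P)$, where $\lambda_{\pm}$ are smooth sections of $\ell^*$ and $P$ is a smooth function. The lift is spanned by $V^{0,1}$ and
\begin{gather*}
\hat{e}_j=e_j+\lambda_+(e_j)\partial_{\alpha}+\lambda_-(e_j)\partial_{\beta},\\
\theta_+=d\alpha-\lambda_+^{\sharp}+P\partial_{\beta},\qquad\theta_-=d\beta-\lambda_-^{\sharp}-P\partial_{\alpha}.
\end{gather*}
\end{lem}

\begin{prf}
Let $L$ be adapted. Since $L\cap\bar{L}=0$, we have $L\cap V=V^{0,1}$. Hence $L\cap V^{\perp}$ is spanned by $V^{0,1}$ and unique elements of the form $\hat{e}_j$. The projection of $L$ to $V^*$ is the annihilator of $L\cap V$, so it is spanned by $d\alpha$ and $d\beta$. Isotropy now forces the form of $\theta_{\pm}$.

Conversely, the span $L$ of these elements is maximal isotropic. An element of $L\cap\bar{L}$ has zero component in $V^*$, then in $E$, and then in $V$.
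\end{prf}

We write $\hat{\ell}=L\cap V^{\perp}$ for the span of $V^{0,1}$ and the $\hat{e}_j$. It depends only on $\lambda_{\pm}$.

\subsection{The Nijenhuis tensor}

Let $[\,,\,]_M$ denote the bracket on $M$ with $\alpha$ and $\beta$ held fixed, and set $N_0(e_j,e_k,e_l)=\la[e_j,e_k]_M,e_l\ra$. This is polynomial in $\alpha$ and $\beta$. Modulo $V^{1,0}$, the definition of the bracket gives
\begin{align*}
[\hat{e}_j,\hat{e}_k]\equiv[e_j,e_k]_M&+\lambda_+(e_j)\partial_{\alpha}e_k-\lambda_+(e_k)\partial_{\alpha}e_j+\epsilon_+(e_j,e_k)d\alpha\\
&+\lambda_-(e_j)\partial_{\beta}e_k-\lambda_-(e_k)\partial_{\beta}e_j+\epsilon_-(e_j,e_k)d\beta.
\end{align*}
Bracketing with $\partial_{\bar{\alpha}}$ or $\partial_{\bar{\beta}}$ differentiates coefficients, so it sends $\hat{e}_j$ into $V$. Therefore the Nijenhuis tensor of $\hat{\ell}$ descends to $\hat{\ell}/V^{0,1}=\ell$, and it vanishes if and only if
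\begin{equation}
\label{torsion}
N_0+\lambda_+\wedge\epsilon_++\lambda_-\wedge\epsilon_-=0.
\end{equation}

\begin{dfn}
The biquaternionic structure is torsion-free if~(\ref{torsion}) has a solution $(\lambda_+,\lambda_-)$ at every point of $\X$.
\end{dfn}

The interpretation in terms of $\hat{\ell}$ shows that this does not depend on the frames. Write $\Lambda^k\ell^*$ as the sum of the $\Lambda^r\ell_+^*\otimes\Lambda^{k-r}\ell_-^*$. Comparing components, we see that if $n_{\pm}\geq 2$ then the solution of~(\ref{torsion}) is unique. It is then smooth, and holomorphic in $\alpha$ and $\beta$.

Define two-forms on $\ell$ by $N_{\pm}(e_j,e_k)=N(\hat{e}_j,\hat{e}_k,\theta_{\pm})$. We denote their components by $N_{\pm}^{++}$, $N_{\pm}^{+-}$, and $N_{\pm}^{--}$, according to the summands of $\ell$ in which the arguments lie.

\begin{prp}
\label{key}
If an adapted lift is integrable, then $\lambda_{\pm}$ are holomorphic in $\alpha$ and $\beta$ and satisfy~(\ref{torsion}). Conversely, suppose that $\lambda_{\pm}$ have these two properties.
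\begin{enumerate}
\item There is a unique $P$ for which $N_+^{--}=0$. For this $P$ we also have $N_-^{++}=0$.
\item The resulting lift is integrable if and only if $N_+^{+-}$, $N_-^{+-}$, $N_+^{++}$, and $N_-^{--}$ vanish.
\item If $n_{\pm}\geq 2$ then the first two of these vanish. If $n_{\pm}\geq 3$ then all four do.
\end{enumerate}
\end{prp}

\begin{prf}
We have $N(\partial_{\bar{\alpha}},\hat{e}_j,\theta_{\pm})=\partial_{\bar{\alpha}}(\lambda_{\pm}(e_j))$, and likewise for $\bar{\beta}$. This gives the first statement.

Now assume the two properties. By~(\ref{torsion}), $[\hat{e}_j,\hat{e}_k]$ is orthogonal to $\hat{\ell}$. The quotient $\hat{\ell}^{\perp}/\hat{\ell}$ has the isotropic subspaces spanned by $\theta_+,\theta_-$ and by $\partial_{\alpha},\partial_{\beta}$, and these are dual bases. Therefore
\begin{equation}
\label{bracket}
[\hat{e}_j,\hat{e}_k]\equiv\left(\epsilon_+\,\theta_++\epsilon_-\,\theta_-+N_+\,\partial_{\alpha}+N_-\,\partial_{\beta}\right)(e_j,e_k)\pmod{\hat{\ell}}.
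\end{equation}
Apply Lemma~\ref{bianchi} to four of the $\hat{e}_j$. The left-hand side is zero, so
$$\epsilon_+\wedge N_++\epsilon_-\wedge N_-=0.$$
The five components of this equation are
\begin{gather*}
\epsilon_+\wedge N_+^{++}=0,\qquad\epsilon_+\wedge N_+^{+-}=0,\qquad\epsilon_-\wedge N_-^{+-}=0,\qquad\epsilon_-\wedge N_-^{--}=0,\\
\epsilon_+\otimes N_+^{--}+N_-^{++}\otimes\epsilon_-=0.
\end{gather*}
The first four prove (3), by the injectivity of wedging with $\epsilon_{\pm}$. The last says that $N_+^{--}=c\epsilon_-$ and $N_-^{++}=-c\epsilon_+$ for some function $c$. Adding a function $h$ to $P$ adds $h\epsilon_-$ to $N_+$ and $-h\epsilon_+$ to $N_-$, which proves (1). Starting from $P=0$, we see that the required $P$ is holomorphic in $\alpha$ and $\beta$. Hence $N$ vanishes whenever one argument lies in $V^{0,1}$.

For (2), suppose that $N_+=N_-=0$. The only component of $N$ that remains is $\mu(e_l)=N(\hat{e}_l,\theta_+,\theta_-)$. Apply Lemma~\ref{bianchi} to $\hat{e}_j,\hat{e}_k,\hat{e}_l,\theta_+$. The left-hand side again vanishes, and by~(\ref{bracket}) the right-hand side is $(\epsilon_-\wedge\mu)(e_j,e_k,e_l)$. So $\mu$ vanishes on $\ell_+$. Using $\theta_-$ instead shows that it vanishes on $\ell_-$.
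\end{prf}

Under the hypotheses of the proposition, $N_{\pm}$ are the components of an invariantly defined two-form on $\ell$ with values in $(L/\hat{\ell})^*=V^{1,0}$. The condition in (1) is therefore independent of the chart. If $\hat{\ell}$ is globally defined, then so is the lift that (1) provides.

\subsection{Bi-Hermitian geometry}

Now let $C_{\pm}$ come from a Riemannian metric $g$, so that $n_+=n_-=n$ and $Q_{\pm}$ are almost quaternion-Hermitian structures on $M$. Every splitting with $C_+$ positive and $C_-$ negative definite has this form after a $B$-field transform. The bundle $\ell_{\pm}$ consists of the elements $X\pm gX$ with $X$ of type $(0,1)$ for $I_{\pm}\in Z_{\pm}$, as in the bi-Hermitian description of generalized K\"ahler geometry~\cite{gua14}. The form $\epsilon_{\pm}$ is proportional to the conjugate of the complex symplectic form of $I_{\pm}$.

\begin{lem}
\label{psi}
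Equation~(\ref{torsion}) holds on $\X$ if and only if $\nabla^{\pm}$ preserves $Q_{\pm}$ and $\lambda_{\pm}=\psi_{\pm}-A_{\pm}$, where $\psi_{\pm}$ vanishes on $\ell_{\mp}$ and satisfies $\psi_{\pm}\wedge\epsilon_{\pm}=2H|_{\ell_{\pm}}$.
\end{lem}

\begin{prf}
By~(\ref{bismut}), the value of~(\ref{torsion}) on $(e_p,e_a,e_b)$ is
$$\la D_{e_p}e_a,e_b\ra+\lambda_+(e_p)\epsilon_{ab}=0.$$
As $\beta$ varies, the vector parts of the $e_p$ span $T\otimes\C$. By Lemma~\ref{connection}, this component therefore says that $\nabla^+$ preserves $Q_+$ and that $\lambda_+=-A_+$ on $\ell_-$. Given this, (\ref{bismut}) shows that $N_0=A_+\wedge\epsilon_+-2H$ on $\ell_+$. The other two components are symmetric.
\end{prf}

Thus torsion-freeness is equivalent to the two conditions listed in the introduction.

Since $\psi_{\pm}(e_j)=\vartheta_{\pm}(\hat{e}_j)$, we can regard $\psi_{\pm}$ invariantly as a section of $\ell_{\pm}^*\otimes V_{\pm}^{1,0}$, and $\hat{\ell}$ is determined by the pair $(\psi_+,\psi_-)$. On a fibre of $Z_{\pm}$ this bundle is $\mathcal{O}(3)^{\oplus 2n}$. Its spaces of holomorphic sections form a complex vector bundle $S_{\pm}\rightarrow M$ of rank $8n$, on which $\nabla^{\pm}$ induces a connection. For a section $\psi_+$ of $S_+$, the coefficients $\psi_+(e_a)$ are cubic polynomials in $\alpha$. We write $\dot{\psi}_+$ for the form obtained by differentiating them in $\alpha$, and define $\dot{\psi}_-$ similarly using $\beta$.

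\subsection{Construction}

We first treat arbitrary splittings.

\begin{thm}
\label{general}
Let $M$ have a biquaternionic structure.
\begin{enumerate}
\item If $\X$ has an integrable lift, then the structure is torsion-free.
\item If $n_{\pm}\geq 2$ and $\X$ has an integrable lift, then it has exactly one integrable adapted lift.
\item If $n_{\pm}\geq 3$ and the structure is torsion-free, then $\X$ has an integrable lift.
\end{enumerate}
\end{thm}

\begin{prf}
Suppose that the structure is torsion-free and $n_{\pm}\geq 2$. The unique solution of~(\ref{torsion}) and Proposition~\ref{key}(1) define a global adapted lift $L_0$, and no other adapted lift can be integrable. If $n_{\pm}\geq 3$, then $L_0$ is integrable by Proposition~\ref{key}. This proves (3).

Now let $L$ be any integrable lift. On a dense open set $L\cap V^{\perp}$ has locally constant rank, and there we can choose smooth local sections $\tilde{e}_j$ of it that project to $e_j$. Modulo $V^{0,1}$ they have the form $\hat{e}_j$ for some $\lambda_{\pm}$. The vanishing of $N(\tilde{e}_j,\tilde{e}_k,\tilde{e}_l)$ is then equation~(\ref{torsion}). Solvability of this equation is a closed condition, so (1) follows.

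If $n_{\pm}\geq 2$, these $\lambda_{\pm}$ must be those of $L_0$. In particular they are holomorphic in $\alpha$ and $\beta$, so $[\tilde{e}_j,\tilde{e}_k]\equiv[\hat{e}_j,\hat{e}_k]$ modulo $V^{0,1}$. The brackets on the left lie in the isotropic bundle $L$. By~(\ref{bracket}), the tensor $N_+$ of $L_0$ therefore satisfies
$$0=\la[\hat{e}_a,\hat{e}_b],[\hat{e}_c,\hat{e}_d]\ra=\epsilon_{ab}N_+(e_c,e_d)+N_+(e_a,e_b)\epsilon_{cd}.$$
This forces $N_+^{++}=0$, on a dense set and hence everywhere. Similarly $N_-^{--}=0$, and $L_0$ is integrable by Proposition~\ref{key}.
\end{prf}

\begin{dfn}
A generalized twistor space of $M$ is the manifold $\X$ equipped with an integrable adapted lift.
\end{dfn}

In the Riemannian case we can describe these explicitly in every dimension.

\begin{thm}
\label{main}
Let $(M,g)$ be a Riemannian $4n$-manifold with a closed three-form $H$ and almost quaternion-Hermitian structures $Q_{\pm}$. If $\X$ has an integrable lift, then $\nabla^{\pm}$ preserves $Q_{\pm}$. When $\nabla^{\pm}$ preserves $Q_{\pm}$, the integrable adapted lifts correspond bijectively to the pairs of sections $\psi_{\pm}\in C^{\infty}(S_{\pm})$ that satisfy
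\begin{gather}
\psi_{\pm}\wedge\epsilon_{\pm}=2H|_{\ell_{\pm}},\tag{I}\\
\nabla^{\pm}_Y\psi_{\pm}=F_{\pm}(Y,\cdot)|_{\ell_{\pm}}\quad\mbox{for all }Y\in T,\tag{II}\\
W_{\pm}:=\psi_{\pm}\wedge\dot{\psi}_{\pm}+\left(F_{\pm}+2H(\psi_{\pm}^{\sharp},\cdot,\cdot)\right)\big|_{\ell_{\pm}}=0.\tag{III}
\end{gather}
The function $P$ is given by $F_+|_{\ell_-}=P\epsilon_-$. Moreover:
\begin{enumerate}
\item if (I) and (II) hold then $W_{\pm}$ is parallel, so (III) need only be checked over one point of $M$,
\item if $n\geq 2$ then (I) has at most one solution, and it implies (II),
\item if $n\geq 3$ then (I) also implies (III).
\end{enumerate}
\end{thm}

\begin{prf}
The first claim follows from Theorem~\ref{general}(1) and Lemma~\ref{psi}. For an integrable adapted lift, $\psi_+$ is holomorphic on the fibres of $\pi$. The bundle $\ell_+^*\otimes V_+^{1,0}$ is trivial along the second factor $\mathbb{CP}^1$, so $\psi_+$ is independent of $\beta$ and is a section of $S_+$. The same applies to $\psi_-$. Thus the hypotheses of Proposition~\ref{key} amount to a pair of sections of $S_{\pm}$ satisfying (I).

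We compute $N_+$ at the points over $m\in M$, using frames that are normal at $m$. Formula~(\ref{bismut}) holds on $U\times\C^2$, with the product of $D$ and the flat connection. Over $m$ we have $De_j=0$ and $\lambda_{\pm}=\psi_{\pm}$, and $\lambda_+^{\sharp}$ is orthogonal to $\partial_{\alpha}e_j$ and $\partial_{\beta}e_j$. Hence
$$N_+(e_j,e_k)=\hat{e}_j(\lambda_+(e_k))-\hat{e}_k(\lambda_+(e_j))+P\epsilon_-(e_j,e_k)+2H(e_j^+,e_k^+,\psi_+^{\sharp}).$$
Substitute $\lambda_+=\psi_+-A_+$. Since $A_+$ vanishes at $m$ for all $\alpha$, it contributes $-F_+(e_j,e_k)$. We obtain
\begin{align*}
N_+(e_p,e_q)&=(P\epsilon_--F_+)(e_p,e_q),\\
N_+(e_p,e_a)&=(\nabla^+_{e_p}\psi_+)(e_a)-F_+(e_p,e_a),\\
N_+(e_a,e_b)&=(\nabla^+_{e_a}\psi_+)(e_b)-(\nabla^+_{e_b}\psi_+)(e_a)-2F_+(e_a,e_b)+W_+(e_a,e_b).
\end{align*}
The first line identifies the function $P$ of Proposition~\ref{key}(1). The second vanishes for all $\beta$ if and only if (II) holds, and in that case the third reads $N_+^{++}=W_+$. In particular, $W_+$ is then independent of the frames. The calculation of $N_-$ is the same, with the factors exchanged and $P$ replaced by $-P$. Proposition~\ref{key} now gives the bijection, along with (2) and (3).

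For (1), assume (I) and (II), so that $N_{\pm}^{+-}$, $N_+^{--}$, and $N_-^{++}$ vanish. Apply Lemma~\ref{bianchi} to $\hat{e}_p,\hat{e}_a,\hat{e}_b,\theta_+$ over $m$. The left-hand side is $(\nabla^+_{e_p}W_+)(e_a,e_b)$. By~(\ref{bismut}), $[\hat{e}_p,\hat{e}_a]$ lies in $V^{1,0}$ over $m$. Its components are $N_{\pm}(e_p,e_a)$, so it is zero, and so is $[\hat{e}_p,\hat{e}_b]$. The right-hand side thus reduces to $\la[\hat{e}_p,\theta_+],[\hat{e}_a,\hat{e}_b]\ra$.

By~(\ref{bismut}) and~(\ref{bracket}), over $m$ the bracket $[\hat{e}_a,\hat{e}_b]$ is a combination of $\theta_+$, $\partial_{\alpha}$, and the frame elements $\hat{e}_c$ lifting $\ell_+$. Now $[\hat{e}_p,\theta_+]$ is orthogonal to $\theta_+$ by skew-symmetry, and to $\hat{e}_c$ because $N_+^{+-}=0$. Finally,
$$\la[\hat{e}_p,\theta_+],\partial_{\alpha}\ra=\la\theta_+,\partial_{\alpha}\hat{e}_p\ra=-\partial_{\alpha}A_+(e_p)=0$$
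over $m$. Therefore $\nabla^+_{e_p}W_+=0$ for all $\beta$, and $W_+$ is parallel. The same argument applies to $W_-$.
\end{prf}

For $n=2$, equation (I) always has a solution. For $n=1$ it is vacuous, and by (II) the pair $\psi_{\pm}$ is determined by its value at one point.

To state the next result we recall the spinor
$$\Phi_{\alpha,\beta}=i^n(\alpha-\beta)^n\exp\left(\frac{\sigma-(\alpha+\beta)\omega_I-\alpha\beta\bar{\sigma}}{i(\alpha-\beta)}\right)$$
of Glover and Sawon. They show in~\cite[Section~4.1]{gs}, by a pointwise calculation, that it is polynomial in $\alpha$ and $\beta$ and that $\Phi_{\alpha,\alpha}=\sigma_{\alpha}^n/n!$. When $Q_+=Q_-$, it follows from~(\ref{pairings}) that the exponent sends $X$ to $-gX$ if $X$ has type $(0,1)$ for $I_{\alpha}$, and to $gX$ if $X$ has type $(0,1)$ for $I_{\beta}$. So $\Phi_{\alpha,\beta}$ is a pure spinor for $\ell$.

\begin{thm}
\label{qk}
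Let $(M,g,Q)$ be a quaternionic K\"ahler manifold of dimension $4n\geq 4$ and scalar curvature $4n(n+2)\nu$, with twistor space $Z$. Then
$$\Psi=\Phi_{\alpha,\beta}\wedge\left(\vartheta_+\wedge\vartheta_-+\frac{\nu}{2}(\alpha-\beta)^2\right)$$
is a local pure spinor for an integrable adapted lift on $\X=Z\times_MZ$, with $H=0$. If $\nu\neq 0$, this lift has type $0$ off the diagonal and type $2n+2$ along it.

Conversely, let $Q$ be any almost quaternion-Hermitian structure with $n\geq 2$, and let $H=0$. If $Z\times_MZ$ has an integrable lift, then $(g,Q)$ is quaternionic K\"ahler.
\end{thm}

\begin{prf}
By~(\ref{qkcurv}), $F_{\pm}$ vanishes when one argument lies in $\ell_{\pm}$. So $\psi_{\pm}=0$ solves (I), (II), and (III). Since $\epsilon_-(e_p,e_q)=-2g(Ku_p,u_q)$, the same formula gives
$$P=\frac{\nu}{2}(\alpha-\beta)^2.$$
In normal frames at $m$, the lift over $m$ is spanned by $\ell$, $V^{0,1}$, $d\alpha+P\partial_{\beta}$, and $d\beta-P\partial_{\alpha}$. These annihilate $\Phi_{\alpha,\beta}\wedge(d\alpha\wedge d\beta+P)$, which is the value of $\Psi$ there. The type is the lowest degree that occurs in $\Psi$. The converse is the first claim of Theorem~\ref{main}.
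\end{prf}

For a hyperk\"ahler manifold, $\Psi=\Phi_{\alpha,\beta}\wedge d\alpha\wedge d\beta$, and we recover the main theorem of~\cite{gs}.

\begin{rmk}
The block-diagonal structure defined by the connections $\nabla^{\pm}$ is the lift with $\psi_{\pm}=0$ and $P=0$. Structures of this kind were studied by Deschamps~\cite{des12} and Davidov~\cite{dav}, and the condition $P=0$ explains why Deschamps needed the scalar curvature to vanish on $Z\times_MZ$. For generalized hyperk\"ahler manifolds~\cite{bre}, and for the Clifford manifolds of~\cite{rtw}, there are global bases of $Q_{\pm}$ in which $N_0=0$. Then $\lambda_{\pm}=0$ and $P=0$ give $N_{\pm}=0$, so Proposition~\ref{key} recovers the integrability of the product structure.

Pantilie~\cite{pan}, Deschamps~\cite{des16}, and Fino and Grantcharov~\cite{fg} consider $S^2$-bundles, which correspond to $C_-=0$. Deleting $\beta$, $\lambda_-$, $\theta_-$, and $P$ from our proofs shows that Theorem~\ref{general} holds for these too. Unlike the criterion in~\cite{des16}, it involves neither a choice of connection nor, when $\dim M\geq 6$, a curvature condition.

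Several of our ingredients have precedents. The use of a Bianchi identity is modelled on Salamon's argument~\cite{sal86}. For $\nu\neq 0$, the spinor $\Psi$ is proportional off the diagonal to the exponential of a complex version of the Sternberg--Weinstein coupling form~\cite{wei}. The invariant Poisson structure $(\alpha-\beta)^2\partial_{\alpha}\wedge\partial_{\beta}$ on the quadric was used by Hitchin~\cite{hit06}. A vertical bivector also accompanies the connection in the approach of Pol\'a\v{c}ek and Siegel~\cite{ps} to generalized curvature.
\end{rmk}

\subsection{Examples}

We first show that $\psi_{\pm}$ can be non-zero on compact manifolds of every dimension $4n$. We use the bivector transform of~\cite{lm,lt}.

\begin{exm}
Let $M$ be quaternionic K\"ahler with $\nu\neq 0$, and let $L$ be the lift of Theorem~\ref{qk}. Let $U_1$ and $U_2$ be commuting Killing fields that preserve $Q$ and are independent on a dense set. These exist on $\mathbb{HP}^n$ for all $n\geq 1$. The orthogonal map
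$$\kappa(s)=s+\la s,U_1\ra U_2-\la s,U_2\ra U_1$$
preserves the bracket of invariant sections of $E$. This follows by expanding, using $[s,U_r]=d\la s,U_r\ra$ and $\la[s,t],U_r\ra=s\la t,U_r\ra-t\la s,U_r\ra$ for invariant $s$ and $t$.

The natural lifts $\tilde{U}_r$ to $\X$ preserve $L$ and define a map $\tilde{\kappa}$ in the same way. As $L$ has invariant local frames on a dense open set, $\tilde{\kappa}L$ is integrable. It contains $V^{0,1}$ and pushes forward to $\kappa\ell$. The definite subbundles $\kappa C_{\pm}$ are the graphs of $b\pm g'$ for a metric $g'$ and a two-form $b$. After the $B$-field transform by $-b$, we therefore have a generalized twistor space for data $(g',db,Q'_+,Q'_-)$.

Suppose that its $\psi_+$ vanishes identically. Write its connection form as $\vartheta_++\eta$, where $\eta$ is a one-form on $M$ that depends only on $\alpha$. Put $\mu_r=\vartheta_+(\tilde{U}_r)$ and $w=\mu_2U_1-\mu_1U_2$. Evaluating the connection form on $\tilde{\kappa}\hat{e}_j$ gives
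$$\la e_j,w+\kappa^{-1}\eta\ra=0.$$
This holds for all $\beta$, so $w+\kappa^{-1}\eta\in\ell_+$. Its vector part lies in the complex span of $U_1$ and $U_2$. Where these are independent, their span contains just two null lines, so it contains non-zero $(0,1)$-vectors for at most two values of $\alpha$. Hence $\eta=0$ and $w=0$, and by continuity $\mu_1=0$ everywhere. But then $\iota_{\tilde{U}_1}d\vartheta_+=\mathcal{L}_{\tilde{U}_1}\vartheta_+$ is a multiple of $\vartheta_+$. This gives $F_+(U_1,\cdot)=0$ for all $\alpha$, contradicting~(\ref{qkcurv}).

So $\psi_+\neq 0$. For $n\geq 2$, equation (I) then shows that the torsion $db$ of $\nabla^+$ has a non-zero $(0,3)$-part. Thus the usual almost complex structure on $Z_+$ is not integrable, and the new data are neither quaternionic K\"ahler nor generalized hyperk\"ahler.
\end{exm}

The next example shows that the bound $n\geq 3$ is sharp.

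\begin{exm}
Let $M=\mathrm{SU}(2)\times T^5$, with a bi-invariant metric and $H(X,Y,Z)=-g([X,Y],Z)$ on left-invariant fields. Take $Q_+$ left-invariant and $Q_-$ right-invariant. Then $\nabla^{\pm}$ preserves $Q_{\pm}$ and $F_{\pm}=0$. As $n=2$, the structure is torsion-free.

Define $Q_+$ by an isometry of the Lie algebra with $\mathbb{H}^2$, where $\sigma=dz_1\wedge dw_1+dz_2\wedge dw_2$. We can choose it so that $H$ is a multiple of
$$(dz_1+d\bar{z}_1)\wedge(dw_1-d\bar{z}_2)\wedge(d\bar{w}_1-dz_2).$$
Use the frame with vector parts $e_1=\partial_{\bar{z}_1}+i\alpha\partial_{w_1}$ and $e_2=\partial_{\bar{w}_1}-i\alpha\partial_{z_1}$, with $e_3$ and $e_4$ defined likewise from $z_2$ and $w_2$. Then $\epsilon_{12}=\epsilon_{34}=i$. The three factors of $H$ are independent on $\ell_+$, and they all annihilate
$$v=\alpha^2e_1-i\alpha e_2+i\alpha^3e_3+e_4.$$
Contracting (I) with $v$ shows that $\psi_+=c\,\epsilon_+(v,\cdot)$ with $c\neq 0$. Hence $\psi_+(v)=0$ and $\dot{\psi}_+(v)=-2c\alpha^2$, and so
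$$W_+(v,\cdot)=2c\alpha^2\psi_+\neq 0.$$
By Theorems~\ref{general} and~\ref{main}, $\X$ has no integrable lift.
\end{exm}

In dimension four, both uniqueness and the converse in Theorem~\ref{qk} fail.

\begin{exm}
On flat $\mathbb{R}^4$ with $H=0$, we solve (I)--(III) by taking $\psi_{\pm}(e_2)=0$ and letting $\psi_{\pm}(e_1)$ be any cubic with constant coefficients.

Next take $H=0$ and the non-Einstein K\"ahler metric $dr^2+r^{-2}d\phi^2+dx^2+dy^2$. Let $Q_+=Q_-$ have the basis with $\sigma=(dr+ir^{-1}d\phi)\wedge(dx+i\,dy)$. Then $A=-i\alpha r^{-2}d\phi$ and $F=dA$. Since $r^{-2}d\phi$ is dual to a Killing field, $\psi=2A|_{\ell}$ satisfies (II). In the frame analogous to that of the previous example,
$$\psi(e_1)=\alpha/r,\qquad\psi(e_2)=i\alpha^2/r,\qquad F(e_1,e_2)=-i\alpha^2/r^2,$$
so (III) holds as well. This metric is T-dual to the flat one along a rotation; compare~\cite{bs}.
\end{exm}

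\subsection{Properties}

We finish by extending the real structure and the pseudo-K\"ahler structure found in~\cite{gs}, and by giving an inverse construction in the spirit of Hitchin et al.~\cite{hklr}. Let $\tau_{\pm}$ be the antipodal maps on the two factors of $\X$, and let $\tau=\tau_+\tau_-$. We call $L$ {\em real\/} if $\tau^*L=\bar{L}$.

\begin{lem}
An integrable adapted lift $L$ is real if $n_{\pm}\geq 2$. It is also real in the Riemannian case whenever $\psi_{\pm}=0$.
\end{lem}

\begin{prf}
The map $\tau$ is antiholomorphic on fibres and takes $\ell$ to $\bar{\ell}$. So the conjugate of $\tau^*L$ is another integrable adapted lift. If $n_{\pm}\geq 2$ it equals $L$ by uniqueness. If $L$ has $\psi_{\pm}=0$ then so does this lift, because $\tau$ preserves the horizontal distribution, and Theorem~\ref{main} applies.
\end{prf}

\begin{lem}
In the Riemannian case, let $L$ be a real integrable adapted lift and put $L'=\tau_-^*L$. Then the corresponding generalized complex structures $\mathcal{J}$ and $\mathcal{J}'$ commute, and $\la\mathcal{J}\cdot,\mathcal{J}'\cdot\ra$ has signature $(8n+4,4)$. Thus $\X$ is generalized pseudo-K\"ahler.
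\end{lem}

\begin{prf}
Work over $m$ in normal frames. The elements $\partial_{\bar{\alpha}}$ and $\hat{e}_a=e_a+\psi_+(e_a)\partial_{\alpha}$ lie in both $L$ and $L'$. Moreover, $L'$ contains $\partial_{\beta}$ and $d\alpha-\psi_+^{\sharp}+P'\partial_{\bar{\beta}}$ for some $P'$. Therefore $\theta_++P'\partial_{\bar{\beta}}$ also lies in $L\cap L'$. These $2n+2$ elements span a space on which $\la s,\bar{t}\,\ra$ has signature $(2n+1,1)$.

In the same way, $L\cap\bar{L}'=L\cap\tau_+^*L$ contains a space of signature $(1,2n+1)$. Counting dimensions gives $L=(L\cap L')\oplus(L\cap\bar{L}')$, and both claims follow.
\end{prf}

\begin{lem}
Let $\X$ be the fibre product of two oriented round $S^2$-bundles over $(M,H)$, and let $L$ be a real generalized complex structure on $\X$ that contains $V^{0,1}$. Then $\pi_*L$ is holomorphic along the fibres. If it is isomorphic to
$$\mathcal{O}(-1,0)^{\oplus 2n_+}\oplus\mathcal{O}(0,-1)^{\oplus 2n_-}\qquad(n_{\pm}\geq 1)$$
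on every fibre, then $(\X,L)$ is a generalized twistor space for a unique biquaternionic structure on $M$.
\end{lem}

\begin{prf}
As before $L\cap V=V^{0,1}$, so $\ell:=\pi_*L$ is a smooth maximal isotropic bundle. It is holomorphic on fibres because bracketing with $\partial_{\bar{\alpha}}$ and $\partial_{\bar{\beta}}$ preserves $L\cap V^{\perp}$. A real element of $\ell$ lifts to a real element of $L$, after adding a vector in $V^{0,1}$. Hence $\ell\cap\bar{\ell}=0$.

On the fibre over $m$, the decomposition $\ell=(B_+\otimes\mathcal{O}(-1,0))\oplus(B_-\otimes\mathcal{O}(0,-1))$ is canonical, with $\dim B_{\pm}=2n_{\pm}$. The inclusion of $\ell$ in the trivial bundle amounts to a linear map
$$(B_+\otimes\C^2)\oplus(B_-\otimes\C^2)\longrightarrow E_m\otimes\C.$$
Its image contains $\ell_x+\ell_{\tau(x)}=\ell_x+\bar{\ell}_x$, so it is onto, and hence an isomorphism. Isotropy of $\ell$ implies that the two summands are orthogonal, and that the inner product on each is a product of skew forms. By reality, conjugation preserves each summand and acts antipodally on the subspaces $B_{\pm}\otimes h$, for lines $h\subset\C^2$. The summands are therefore the complexifications of real spaces $C_{\pm}$, and the action of $\mathfrak{su}(2)$ on $\C^2$ defines $Q_{\pm}$. These vary smoothly with $m$ because the splitting type is constant. By construction, $L$ is an adapted lift for this structure.
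\end{prf}

\end{document}
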